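\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\bt}{\boldsymbol t}
\newcommand{\br}{\boldsymbol r}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bi}{\boldsymbol i}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\bv}{\boldsymbol v}
\newcommand{\bw}{\boldsymbol w}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bzero}{\boldsymbol 0}
\DeclareMathOperator{\NP}{NP}
\DeclareMathOperator{\Card}{Card}
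\DeclareMathOperator{\supp}{supp}

\title[The Newton polytope bound in Christol's theorem]
{A short proof of the Newton polytope bound\\ in the multivariate Christol theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be an algebraic power series in several variables over a perfect field of positive
characteristic. Adamczewski, Bostan and Caruso bounded the dimension of the space spanned by the
iterated sections of $f$ in terms of the Newton polytope of any polynomial annihilating $f$. We give
a shorter, self-contained proof of their theorem. It rests on one Euclidean division, and it uses
neither residues nor the minimal polynomial of~$f$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

In positive characteristic, one can tell from the coefficients of a power series whether it is
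algebraic. Building on work of Furstenberg \cite{Fu67}, Christol \cite{Ch79,CKMR} showed that a
series in one variable over a finite field is algebraic exactly when a finite automaton produces its
coefficients. In several variables and over larger fields, the criterion is best expressed with
section operators.

Fix a perfect field $k$ of characteristic $p>0$ and variables $\bt=(t_1,\ldots,t_n)$, and put
$\NN=\{0,1,2,\ldots\}$. Each $\br\in\{0,\ldots,p-1\}^n$ gives a \emph{section operator} on
$k[[\bt]]$, namely
\[
S_{\br}\Big(\sum_{\bi\in\NN^n}a(\bi)\bt^{\bi}\Big)\coloneqq
\sum_{\bi\in\NN^n}a(p\bi+\br)^{1/p}\,\bt^{\bi}\,.
\]
Under composition, these operators generate a monoid $\Omega_n$. The following criterion is due to
Denef and Lipshitz \cite{DL}, Sharif and Woodcock \cite{SW}, and Harase \cite{Ha88}.

\begin{alphatheorem}\label{thm:A}
A series $f\in k[[\bt]]$ is algebraic over $k(\bt)$ if and only if its orbit under $\Omega_n$ spans
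a $k$-vector space of finite dimension.
\end{alphatheorem}

How large can this dimension be? For a rational series with denominator $B$, the rule
$S_{\br}(P/B)=S_{\br}(PB^{p-1})/B$ gives a good bound at once: the denominator never changes and the
degrees of the numerators stay bounded. Adamczewski, Bostan and Caruso \cite{ABC23,ABC26} obtained a
bound of the same quality for all algebraic series. The purpose of this note is to simplify the
proof of their result.

\subsection{Statement of the main result}

For $A\in k[\bt,y]$, write $\supp(A)\subset\NN^{n+1}$ for the set of $(\bi,j)$ such that
$\bt^{\bi}y^j$ occurs in $A$, and $A_y$ for the derivative of $A$ in~$y$. The \emph{Newton polytope}
$\NP(A)\subset\RR^{n+1}$ is the convex hull of $\supp(A)$.

\begin{theorem}[{\cite[Theorem 1.2]{ABC23}, \cite[Theorem 2.3]{ABC26}}]\label{thm:main}
Suppose that $f\in k[[\bt]]$ is a root of a nonzero polynomial $A\in k[\bt,y]$, and form the
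Minkowski sum
\[
C\coloneqq\NP(A)+(-1,0]^{n+1}\,.
\]
Then $f$ lies in an $\Omega_n$-invariant $k$-subspace $W$ of $k[[\bt]]$ such that
\[
\dim_k W\leq\Card(C\cap\NN^{n+1})\,.
\]
\end{theorem}

\begin{remark}
The polynomial $A$ need not be irreducible or separable. We will in fact obtain a strict inequality,
a small gain that can also be read off the original proof. The strict inequality is optimal
(see Section~\ref{sec:example}).
\end{remark}

Every point of $C$ is coordinatewise at most some point of $\NP(A)$. This gives the following bound
in terms of degrees, also stated in \cite{ABC23}.

\begin{corollary}
If $A$ has degree at most $d$ in $y$, degree at most $h_i$ in $t_i$, and total degree at most $h$ in
$\bt$, then the space $W$ of Theorem~\ref{thm:main} satisfies
\[
\dim_k W\leq(d+1)\cdot\min\Big\{\prod_{i=1}^n(h_i+1),\ \binom{n+h}{n}\Big\}\,.
\]
\end{corollary}

\subsection{Motivation}

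The strength of these bounds is that they do not involve $p$. In \cite{ABC23,ABC26}, this leads to
estimates for the size of the automata in Christol's theorem, for the degrees of Hadamard products,
and for the degrees of diagonals reduced modulo $p$, the last in response to a question of Deligne
\cite{De84}. It also leads to fast algorithms for computing a single coefficient of~$f$. A result
with so many uses deserves a proof that is easy to remember.

\subsection{Comparison with previous methods}

We know of four approaches to quantitative forms of Theorem~\ref{thm:A}.

\medskip
(1) One can start from a linear relation between $f,f^p,f^{p^2},\ldots$ with polynomial
coefficients, as in \cite{CKMR,SW,Ha88}. The argument is short, but the resulting bound grows with
$p$, so it does not give Theorem~\ref{thm:main}.

\medskip
(2) One can write $f$ as a diagonal of a rational function \cite{Fu67,Ch79,DL}. For $n=1$ this gives
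good bounds, as shown by Adamczewski and Yassawi \cite{AY19} and by Rowland, Stipulanti and Yassawi
\cite{RSY23}. Series with $A_y(\bzero,f(\bzero))=0$ need a preliminary reduction, which is very
costly in several variables \cite{AB13}.

\medskip
(3) For $n=1$ and $k$ finite, Bridy \cite{Br17}, following Speyer, obtains essentially optimal
bounds from the Cartier operator on a curve and the Riemann--Roch theorem.

\medskip
(4) The approach closest to ours is the residue method of Bostan, Caruso, Christol and Dumas
\cite{BCCD}, extended to several variables in \cite{ABC23}. Its version in \cite[Section~2]{ABC26} is
the simplest earlier proof of Theorem~\ref{thm:main} known to us. Let $K$ be the fraction field of
$k[[\bt]]$ and $E$ the minimal polynomial of $f$. That proof has three parts.
\begin{itemize}
\item[(a)] It builds new section operators on $K((T))$ from a basis adapted to $f$, expresses
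$P(\bt,f)/E_y(\bt,f)$ as a residue, and proves a commutation rule between residues and sections.
\item[(b)] It checks that an explicit space of such fractions is invariant.
\item[(c)] It shows that $E$ is separable, and it compares $E$ with $A$ through a factorization
$A=EF$ and the theorem $\NP(EF)=\NP(E)+\NP(F)$.
\end{itemize}

\medskip
We replace all of (a) by a division by $y^q-f^q$, where $q$ is a power of $p$
(Lemma~\ref{lem:division}). Since $q$ is arbitrary, the whole orbit of $f$ is computed in one step.
The span of an orbit is automatically invariant, so (b) is not needed. Finally, (c) gives way to a
short induction on $\deg_yA$. The proof takes place in $k[[\bt]][y]$, and all it uses about
polytopes is their convexity.

Several ingredients come from earlier work. For $q=p$, Lemma~\ref{lem:division} amounts to the
formula for the sections of $P/E_y$ in \cite{BCCD,ABC23}, with denominators cleared. On plane
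curves, that formula is a form of the St\"ohr--Voloch formula for the Cartier operator \cite{SV87},
and the factor $A^{q-1}$ is also familiar from Fedder's work \cite{Fe83}. Writing $f$ as $fA_y/A_y$
and controlling supports by convexity are ideas of \cite{BCCD,ABC23}; for rational functions, compare
Beukers and Vlasenko \cite{BV21}. Our contribution is the direct proof of the identity, its use for
all $q$ at once, and the treatment of multiple roots.

\subsection{Organization of the paper}

Section~\ref{sec:proof} contains the complete proof of Theorem~\ref{thm:main} and relies on none of
the works cited above. Section~\ref{sec:complements}, which is not needed for the proof, recovers the
explicit invariant space of \cite{ABC23} and works out an example.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Below, $q$ always denotes a power of $p$, the value $q=1$ being allowed.

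\subsection{A Euclidean division}

\begin{lemma}\label{lem:division}
Let $R$ be a commutative ring of characteristic $p$, let $A,P\in R[y]$, and let $f\in R$ be a root
of $A$. If $PA^{q-1}=\sum_m b_my^m$, then
\[
P(f)\,A_y(f)^{q-1}=\sum_{j\geq0}b_{qj+q-1}\,f^{qj}\,.
\]
\end{lemma}

\begin{proof}
Write $A=(y-f)G$, so that $G(f)=A_y(f)$. Then $PG^{q-1}$ is congruent to $P(f)A_y(f)^{q-1}$ modulo
$y-f$. Multiplying by $(y-f)^{q-1}$ and using $(y-f)^q=y^q-f^q$, we get
\[
PA^{q-1}\equiv P(f)\,A_y(f)^{q-1}\,(y-f)^{q-1}\pmod{y^q-f^q}\,.
\]
The right-hand side has degree less than $q$, so it is the remainder of $PA^{q-1}$ on division by
$y^q-f^q$. This remainder is also obtained by replacing each $y^{qj+s}$, $0\leq s<q$, by
$f^{qj}y^s$. Now compare the coefficients of $y^{q-1}$.
\end{proof}

\subsection{Section operators and integer parts}

For $\br\in\{0,\ldots,q-1\}^n$, put
\[
S_{q,\br}\Big(\sum_{\bi}a(\bi)\bt^{\bi}\Big)\coloneqq\sum_{\bi}a(q\bi+\br)^{1/q}\,\bt^{\bi}\,.
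\]
Since $S_{p,\br}=S_{\br}$ and $S_{q',\br'}\circ S_{q,\br}=S_{qq',\,\br+q\br'}$, these maps are
exactly the elements of $\Omega_n$. They are additive, and
\begin{equation}\label{eq:semilinear}
S_{q,\br}(g\,h^q)=S_{q,\br}(g)\,h\qquad\text{for all }g,h\in k[[\bt]]\,,
\end{equation}
because $h^q$ is obtained from $h$ by raising the coefficients to the power $q$ and multiplying the
exponents by $q$. In particular $S_{q,\br}(\lambda g)=\lambda^{1/q}S_{q,\br}(g)$ for $\lambda\in k$.
Hence the $k$-span $W(f)$ of all the $S_{q,\br}(f)$ is the smallest $\Omega_n$-invariant subspace
containing $f$.

An integer vector lies in $\bx+(-1,0]^{n+1}$ if and only if it equals $\lfloor\bx\rfloor$, the
integer part being taken coordinatewise. Thus $C\cap\NN^{n+1}$ is the finite set
\[
L(A)\coloneqq\{\lfloor\bx\rfloor:\bx\in\NP(A)\}\,.
\]
So it is enough to prove that, whenever $A\neq0$ and $A(\bt,f)=0$,
\begin{equation}\label{eq:goal}
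\dim_kW(f)<\Card L(A)\,.
\end{equation}

\subsection{The case of a simple root}

\begin{proposition}\label{prop:simple}
If $A(\bt,f)=0$ and $A_y(\bt,f)\neq0$, then \eqref{eq:goal} holds.
\end{proposition}

\begin{proof}
Fix $q$ and $\br$, and write
\[
B\coloneqq yA_yA^{q-1}=\sum_mb_m(\bt)\,y^m\,.
\]
Since $\supp(yA_y)\subset\supp(A)$, every point of $\supp(B)$ is a sum of $q$ points of $\supp(A)$.
By convexity, $\supp(B)\subset q\NP(A)$.

Lemma~\ref{lem:division}, with $R=k[[\bt]]$ and $P=yA_y$, gives
\begin{equation}\label{eq:key}
f\cdot A_y(\bt,f)^q=\sum_jb_{qj+q-1}(\bt)\,f^{qj}\,.
\end{equation}
Applying $S_{q,\br}$ and using \eqref{eq:semilinear} on both sides, we find
\begin{equation}\label{eq:orbit}
S_{q,\br}(f)\cdot A_y(\bt,f)=\sum_jS_{q,\br}(b_{qj+q-1})\,f^j\,.
\end{equation}
If $\bt^{\bi}$ occurs in the polynomial $S_{q,\br}(b_{qj+q-1})$, then
$(q\bi+\br,\,qj+q-1)\in\supp(B)$. Dividing by $q$ gives a point of $\NP(A)$ with integer part
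$(\bi,j)$, so $(\bi,j)\in L(A)$.

As $q$ and $\br$ were arbitrary, multiplication by the nonzero series $A_y(\bt,f)$ embeds $W(f)$ in
the $k$-span of the family $(\bt^{\bi}f^j)_{(\bi,j)\in L(A)}$. This family is linearly dependent,
since $\supp(A)\subset L(A)$ and $A(\bt,f)=0$. Inequality \eqref{eq:goal} follows.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove \eqref{eq:goal} for all pairs $(A,f)$ by induction on $d=\deg_yA$. Note that $d\geq1$,
because $A$ is nonzero and has a root. Proposition~\ref{prop:simple} settles the case
$A_y(\bt,f)\neq0$, which includes the case $d=1$. Assume then that $A_y(\bt,f)=0$.

If $A_y$ is not the zero polynomial, the induction hypothesis applies to $(A_y,f)$. Moreover
$\NP(A_y)+(\bzero,1)\subset\NP(A)$, so $L(A)$ contains a translate of $L(A_y)$. Therefore
\[
\dim_kW(f)<\Card L(A_y)\leq\Card L(A)\,.
\]

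If $A_y$ is the zero polynomial, then $A=F(\bt,y^p)$ with $\deg_yF=d/p<d$, and the induction
hypothesis applies to $(F,f^p)$. Since $f=S_{\bzero}(f^p)$, we have $W(f)\subset W(f^p)$. The
polytope $\NP(F)$ is the image of $\NP(A)$ under $(\bu,v)\mapsto(\bu,v/p)$, so the map
$(\bi,j)\mapsto(\bi,\lfloor j/p\rfloor)$ sends $L(A)$ onto $L(F)$. Therefore
\[
\dim_kW(f)\leq\dim_kW(f^p)<\Card L(F)\leq\Card L(A)\,.\qedhere
\]
\end{proof}

\section{Complements}\label{sec:complements}

\subsection{An explicit invariant space}

The algorithm of \cite{ABC23} uses a rule for applying one section operator at a time.
Lemma~\ref{lem:division} yields this rule too, so the shorter proof remains effective. Extend
$S_{\br}$ to the fraction field $K$ of $k[[\bt]]$ by
$S_{\br}(g/h)\coloneqq S_{\br}(gh^{p-1})/h$. This is well defined by \eqref{eq:semilinear}, and it
is the action on $K$ used in \cite{ABC23}.

\begin{proposition}
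Assume that $A(\bt,f)=0$ and $A_y(\bt,f)\neq0$. Given $P\in k[\bt,y]$ and
$\br\in\{0,\ldots,p-1\}^n$, write $PA^{p-1}=\sum_mb_m(\bt)y^m$ and
$Q\coloneqq\sum_jS_{\br}(b_{pj+p-1})\,y^j$. Then
\[
S_{\br}\left(\frac{P(\bt,f)}{A_y(\bt,f)}\right)=\frac{Q(\bt,f)}{A_y(\bt,f)}\,.
\]
If $\supp(P)\subset L(A)$, then $\supp(Q)\subset L(A)$. Consequently, the fractions
$P(\bt,f)/A_y(\bt,f)$ with $\supp(P)\subset L(A)$ form an $\Omega_n$-invariant space.
\end{proposition}

\begin{proof}
For the formula, apply $S_{\br}$ to the identity of Lemma~\ref{lem:division} with $q=p$, and divide
by $A_y(\bt,f)$. Now suppose that $\supp(P)\subset L(A)$, let $\bv\in\supp(Q)$, and put
$\bs=(\br,p-1)$. Then $p\bv+\bs\in\supp(PA^{p-1})$, so
\[
p\bv+\bs=\lfloor\bx\rfloor+\bw=\lfloor\bx+\bw\rfloor
\]
for some $\bx\in\NP(A)$ and some integer point $\bw$ of $(p-1)\NP(A)$. Hence $\bv$ is the integer
part of $(\bx+\bw)/p$, which lies in $\NP(A)$ by convexity.
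\end{proof}

\subsection{An example}\label{sec:example}

Take $k=\FF_3$, $n=1$ and $A=y^2-y+t$. The root $f=t+t^2+2t^3+\cdots$ is the generating series of
the Catalan numbers modulo~$3$, and $L(A)=\{(0,0),(1,0),(0,1),(0,2)\}$. For $q=3$, the polynomial
$B=(2y^2-y)A^2$ has $b_2=2t+2t^2$ and $b_5=1$, so \eqref{eq:key} reads
\[
f\cdot(2f-1)^3=2t+2t^2+f^3\,.
\]
By \eqref{eq:orbit},
\[
(2f-1)\,S_0(f)=f\qquad\text{and}\qquad(2f-1)\,S_1(f)=(2f-1)\,S_2(f)=2\,.
\]
Thus $(2f-1)W(f)$ contains $2$, $f$ and $2f^2-f$, and therefore $1$, $f$ and $f^2$. These series are
linearly independent, having valuations $0$, $1$ and $2$. Together with \eqref{eq:goal}, this gives
$\dim_kW(f)=3=\Card L(A)-1$, so \eqref{eq:goal} cannot be improved in general.

\begin{thebibliography}{CKMFR80}

\bibitem[AB13]{AB13}
B.~Adamczewski and J.~Bell.
\newblock Diagonalization and rationalization of algebraic Laurent series.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 46:963--1004, 2013.

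\bibitem[ABC23]{ABC23}
B.~Adamczewski, A.~Bostan, and X.~Caruso.
\newblock A sharper multivariate Christol's theorem with applications to diagonals and Hadamard
products.
\newblock arXiv:2306.02640, 2023.

\bibitem[ABC26]{ABC26}
B.~Adamczewski, A.~Bostan, and X.~Caruso.
\newblock Diagonals and algebraicity modulo $p$: a sharper degree bound.
\newblock {\em Ann. Sci. \'Ec. Norm. Sup\'er.}, 59:811--826, 2026. arXiv:2601.14920.

\bibitem[AY19]{AY19}
B.~Adamczewski and R.~Yassawi.
\newblock A note on Christol's theorem.
\newblock arXiv:1906.08703, 2019.

\bibitem[BCCD19]{BCCD}
A.~Bostan, X.~Caruso, G.~Christol, and P.~Dumas.
\newblock Fast coefficient computation for algebraic power series in positive characteristic.
\newblock In {\em Proceedings of ANTS XIII}, volume~2 of {\em Open Book Ser.}, pages 119--135.
Math. Sci. Publ., 2019.

\bibitem[Bri17]{Br17}
A.~Bridy.
\newblock Automatic sequences and curves over finite fields.
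\newblock {\em Algebra Number Theory}, 11:685--712, 2017.

\bibitem[BV21]{BV21}
F.~Beukers and M.~Vlasenko.
\newblock Dwork crystals I.
\newblock {\em Int. Math. Res. Not.}, 2021. arXiv:1903.11155.

\bibitem[Chr79]{Ch79}
G.~Christol.
\newblock Ensembles presque p\'eriodiques $k$-reconnaissables.
\newblock {\em Theoret. Comput. Sci.}, 9:141--145, 1979.

\bibitem[CKMFR80]{CKMR}
G.~Christol, T.~Kamae, M.~Mend\`es~France, and G.~Rauzy.
\newblock Suites alg\'ebriques, automates et substitutions.
\newblock {\em Bull. Soc. Math. France}, 108:401--419, 1980.

\bibitem[Del84]{De84}
P.~Deligne.
\newblock Int\'egration sur un cycle \'evanescent.
\newblock {\em Invent. Math.}, 76:129--143, 1984.

\bibitem[DL87]{DL}
J.~Denef and L.~Lipshitz.
\newblock Algebraic power series and diagonals.
\newblock {\em J. Number Theory}, 26:46--67, 1987.

\bibitem[Fed83]{Fe83}
R.~Fedder.
\newblock $F$-purity and rational singularity.
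\newblock {\em Trans. Amer. Math. Soc.}, 278:461--480, 1983.

\bibitem[Fur67]{Fu67}
H.~Furstenberg.
\newblock Algebraic functions over finite fields.
\newblock {\em J. Algebra}, 7:271--277, 1967.

\bibitem[Har88]{Ha88}
T.~Harase.
\newblock Algebraic elements in formal power series rings.
\newblock {\em Israel J. Math.}, 63:281--288, 1988.

\bibitem[RSY23]{RSY23}
E.~Rowland, M.~Stipulanti, and R.~Yassawi.
\newblock An elementary proof of Bridy's theorem.
\newblock arXiv:2308.10977, 2023.

\bibitem[SV87]{SV87}
K.-O. St\"ohr and J.~F. Voloch.
\newblock A formula for the Cartier operator on plane algebraic curves.
\newblock {\em J. Reine Angew. Math.}, 377:49--64, 1987.

\bibitem[SW88]{SW}
H.~Sharif and C.~F. Woodcock.
\newblock Algebraic functions over a field of positive characteristic and Hadamard products.
\newblock {\em J. London Math. Soc. (2)}, 37:395--403, 1988.

\end{thebibliography}

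\end{document}
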